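\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\bf \LARGE Proton Decay in Flipped SU(5):\\[4pt] Sharp Bounds from the Seesaw}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\centerline{\bf ABSTRACT}
\vspace{0.2cm}

{\small
In flipped SU(5), the ratios $\Gamma(p\to\pi^0\mu^+)/\Gamma(p\to\pi^0e^+)$ and
$\Gamma(p\to\pi^+\bar\nu)/\Gamma(p\to\pi^0e^+)$ depend on the flavour composition of the
lepton doublet that is unified with the up quark. A numerical scan of one model found this doublet to be
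aligned with the lightest neutrino. We prove a bound on the misalignment that holds for arbitrary
complex singlet mass matrices and either neutrino mass ordering. It is controlled by
$\Mb=\sqrt{M_1M_2}$, the geometric mean of the two lightest right-handed neutrino masses, and it is
attained up to corrections of order $m_u/m_c$. When the lightest neutrino is massless we find the
allowed set of branching fractions exactly. For best-fit oscillation parameters, reference quark masses
and $\Mb\geq10^{11}$~GeV, the muon-to-positron ratio lies between $0.105$ and $0.212$ for normal
ordering and between $18.6$ and $32.3$ for inverse ordering, compared with $0.010$ in unflipped SU(5),
up to a common factor close to unity. A lower limit on $\Mb$ restricts the branching fractions if and only if it
exceeds $m_um_t/|\Delta m^2_{21}\Delta m^2_{31}|^{1/4}\simeq5\times10^9$~GeV for normal ordering, or
the analogous scale $2\times10^9$~GeV for inverse ordering. Conversely, a measured misalignment would
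set an upper limit on $\Mb$.
}

\vspace{0.3in}

\newpage

\section{Introduction}

Super-Kamiokande has shown that the partial lifetimes for $p\to\pi^0e^+$ and $p\to\pi^0\mu^+$ exceed
$2.4\times10^{34}$ and $1.6\times10^{34}$~yrs~\cite{SK}, and Hyper-Kamiokande is designed to reach
about $10^{35}$~yrs~\cite{HK}. If nucleon decay is found, the relative rates of different modes will be
the main evidence about the underlying grand unified theory (GUT). Flipped
SU(5)~\cite{flipped} is well suited to such a test. Its nucleon decays are dominated by a single
dimension-6 operator, and the only unknown in the branching fractions is one column of a unitary matrix
$U_l$~\cite{ELNO,DFP}. This column specifies the lepton doublet that shares a $\bar{\mathbf 5}$
multiplet with the right-handed up quark.

Ellis, Garcia, Nagata, Nanopoulos and Olive~\cite{EGNNO} studied this column in a no-scale
supersymmetric model by sampling the singlet couplings at random. In their solutions, 2399 with
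normally-ordered (NO) and 180 with inversely-ordered (IO) neutrino masses, the doublet is close to that of the
lightest neutrino. They predicted $\Gamma(p\to\pi^0\mu^+)/\Gamma(p\to\pi^0e^+)\sim0.1$ (NO) or $23$ (IO),
and $\Gamma(p\to\pi^+\bar\nu)/\Gamma(p\to\pi^0e^+)\sim3.2$ (NO) or $95$ (IO). A scan leaves open how far
the ratios can move at points that were not sampled, and what a different measured value would imply.

Later analyses have fixed $U_l$ by an ansatz~\cite{KLZ} or left it free, in which case only unitarity
constrains the ratios~\cite{HHNT}. In the variant with radiatively generated right-handed neutrino
masses, Arbel\'aez, Kole\v{s}ov\'a and Malinsk\'y~\cite{AKM} had already used the seesaw formula to turn an
\emph{upper} limit on these masses into constraints on proton decay. They worked analytically for
restricted real mixing matrices and numerically otherwise, and constraints from leptogenesis were later added by a
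numerical scan~\cite{FMMZ}. More generally, seesaw models with hierarchical Dirac masses have long been
studied by expanding in mass ratios~\cite{hier,AFS}.

In this paper we replace the scan by an inequality that holds throughout the parameter space,
and we show that it is sharp. We use no expansion, texture or probability measure. Let $\chi$ be the
angle between the doublet that enters proton decay and that of the lightest neutrino. The result is
Eq.~\eqref{eq:main}, whose leading behaviour is
\begin{equation}
 \sin\chi\lesssim\frac{M_*}{\sqrt{M_1M_2}}~,\qquad
 M_*\simeq 4.8\times10^9~{\rm GeV~(NO)},\quad 2.0\times10^9~{\rm GeV~(IO)}~,
\end{equation}
where $M_{1,2}$ are the two lightest right-handed neutrino masses. The alignment seen in
Ref.~\cite{EGNNO} is therefore compulsory when $\sqrt{M_1M_2}\gg M_*$. It does not follow
from the up-quark mass hierarchy alone, since every flavour composition becomes possible once
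$\sqrt{M_1M_2}$ is allowed to be as low as $M_*$. At the best-fit oscillation parameters, the muon-to-positron
ratio is guaranteed to separate NO from IO for $\sqrt{M_1M_2}\geq1.1\times10^{10}$~GeV, and to
separate both from unflipped SU(5) for $\sqrt{M_1M_2}\geq2.6\times10^{10}$~GeV.

Section~\ref{sec:model} describes the class of models, and Section~\ref{sec:rates} collects the decay
rates. We derive the bound in Section~\ref{sec:bound} and construct mass matrices that attain it.
Section~\ref{sec:results} gives the resulting ranges for the ratios of rates, and
Section~\ref{sec:discussion} discusses what a measurement would tell us about the seesaw scale.

\section{The Seesaw in Flipped SU(5)}
\label{sec:model}

Each generation of matter fills the multiplets $F_i\ni\{Q_i,d^c_i,\nu^c_i\}$,
$\bar f_i\ni\{u^c_i,\hat L_i\}$ and $\ell^c_i$. In the model of Ref.~\cite{EGNNO}, their masses come from
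the superpotential terms
\begin{equation}
 W\supset\lambda_1^{ij}F_iF_jh+\lambda_2^{ij}F_i\bar f_j\bar h+\lambda_3^{ij}\bar f_i\ell^c_jh
 +\lambda_6^{ia}F_i\bar H\phi_a+\tfrac12\mu^a\phi_a^2~,
\end{equation}
where $h$ and $\bar h$ contain the electroweak doublets, the $\phi_a$ are three singlets, and $\bar H$ has a
GUT-scale vacuum expectation value $v_H$. The coupling $\lambda_2$ gives both the up-quark masses and the
neutrino Dirac masses. We choose the basis in which both matrices equal
\begin{equation}
 D=\diag(m_u,m_c,m_t)~.
\end{equation}
In this basis $\hat L_i=\sum_\alpha(U_l)_{\alpha i}L_\alpha$, where $\alpha=e,\mu,\tau$. Since
$\lambda_3$ is arbitrary, the charged-lepton masses do not constrain $U_l$.

Let ${\cal M}$ be the mass matrix of all the heavy neutral fermions. Integrating them out gives
\begin{equation}
 m_\nu=DND~,\qquad N\equiv-({\cal M}^{-1})_{\nu^c\nu^c}~.
 \label{eq:seesaw}
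\end{equation}
This is our only assumption about the neutrino sector, and $N$ may be any complex symmetric matrix.
We denote its singular values by $1/M_1\geq1/M_2\geq1/M_3\geq0$, and define
\begin{equation}
 \Mb\equiv\sqrt{M_1M_2}~.
\end{equation}
In an ordinary type-I seesaw the $M_i$ are the right-handed neutrino masses. If there are additional singlets,
$-N$ is a submatrix of ${\cal M}^{-1}$, so its $i$th singular value cannot exceed that of ${\cal M}^{-1}$.
Then $M_i$ is at least the $i$th smallest heavy mass, and a lower limit on the physical masses implies
the same limit on $\Mb$.

For the superpotential above, $N=(\lambda_6^T)^{-1}\diag(\mu^a)\,\lambda_6^{-1}/v_H^2$. By the Takagi
factorisation every non-zero symmetric $N$ has this form, even if one $\mu^a$ is fixed to the inflaton mass as in
Ref.~\cite{EGNNO}. If $\sigma$ is the smallest singular value of $\lambda_6$, then
$\Mb\geq M_1\geq\sigma^2v_H^2/\max|\mu^a|$. For example, $|\mu^a|\leq v_H=10^{16}$~GeV and
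$\sigma\geq3.2\times10^{-3}$ suffice for $\Mb\geq10^{11}$~GeV.

To treat the two orderings together, we label the light masses $m_0<m_-<m_+$. These are
$(m_1,m_2,m_3)$ for NO and $(m_3,m_1,m_2)$ for IO, and we label the columns of the
Pontecorvo-Maki-Nakagawa-Sakata (PMNS) matrix $U$ in the same way. Oscillation experiments measure
$\Delta_\pm\equiv m_\pm^2-m_0^2$. The light mass matrix is diagonalised by
\begin{equation}
 \Omega^Tm_\nu\,\Omega=\diag(m_0,m_-,m_+)~,\qquad \Omega=U_l^TU~.
 \label{eq:omega}
\end{equation}
Any unitary $\Omega$ is compatible with the oscillation data, because Eqs.~\eqref{eq:seesaw} and
\eqref{eq:omega} can be solved for $N$ and $U_l$. We define the misalignment angle $\chi\in[0,\pi/2]$ by
\begin{equation}
 \cos\chi\equiv|\Omega_{10}|=\Bigl|\sum_\alpha(U_l)_{\alpha1}U_{\alpha0}\Bigr|~.
 \label{eq:chi}
\end{equation}
The central predictions of Ref.~\cite{EGNNO} correspond to $\chi=0$.

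\section{Nucleon Decay in Flipped and Unflipped SU(5)}
\label{sec:rates}

We assume that gauge boson exchange dominates nucleon decay, and summarise the known
rates~\cite{ELNO,DFP,EGNNO,HHNT}. In flipped SU(5) they depend on $U_l$ only through
\begin{equation}
 P_\alpha\equiv|(U_l)_{\alpha1}|^2~,\qquad P_e+P_\mu+P_\tau=1~.
\end{equation}
They share a factor $\Gamma_0=g_5^4m_pA^2/(32\pi M_X^4)$, where $g_5$ and $M_X$ are the SU(5) coupling and
gauge boson mass, and $A$ is the renormalisation factor of the operator.

\subsection*{\underline{$p\to\pi^0l^+$}}

Keeping the lepton mass as in Ref.~\cite{Yoo}, we have
$\Gamma(p\to\pi^0l^+)=\Gamma_0|V_{ud}|^2P_l\,{\cal F}_l$, with
\begin{equation}
 {\cal F}_l=\sqrt{(1-\epsilon_l-\epsilon_\pi)^2-4\epsilon_l\epsilon_\pi}\,
 \bigl[(1+\epsilon_l-\epsilon_\pi)(W_0^2+\epsilon_lW_1^2)+4\epsilon_lW_0W_1\bigr]~.
\end{equation}
Here $\epsilon_{l,\pi}=m^2_{l,\pi}/m_p^2$, and $W_{0,1}$ are the form factors of
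$\langle\pi^0|(ud)_Ru_L|p\rangle$ at $q^2=m_l^2$. The hadronic factor
$f\equiv{\cal F}_\mu/{\cal F}_e$ differs from unity only at order
$\epsilon_\mu\simeq0.013$.\footnote{Ref.~\cite{EGNNO} used the muon matrix element of Ref.~\cite{AISS},
which gives $f\simeq0.81$. The treatment of the muon mass in that matrix element was corrected in
Ref.~\cite{Yoo}; see also Ref.~\cite{HHNT}.} We divide it out and define
\begin{equation}
 R_\mu\equiv\frac1f\,\frac{\Gamma(p\to\pi^0\mu^+)}{\Gamma(p\to\pi^0e^+)}~,\qquad
 R_\mu\big|_{\rm flipped}=\frac{P_\mu}{P_e}~.
\end{equation}

\subsection*{\underline{$p\to\pi^+\bar\nu$ and $n\to\pi^0\bar\nu$}}

After summing over neutrino species and neglecting $m_e$, isospin symmetry gives
$\Gamma(p\to\pi^+\bar\nu)=2\Gamma(n\to\pi^0\bar\nu)=2\Gamma_0{\cal F}_e$. Hence
\begin{equation}
 R_\nu\equiv\frac{\Gamma(p\to\pi^+\bar\nu)}{\Gamma(p\to\pi^0e^+)}~,\qquad
 R_\nu\big|_{\rm flipped}=\frac{2}{|V_{ud}|^2P_e}~.
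\end{equation}
The two ratios determine all three $P_\alpha$. The kaon modes carry no further information on $U_l$,
since it cancels in $\Gamma(p\to K^0l^+)/\Gamma(p\to\pi^0l^+)$ and $\Gamma(p\to K^+\bar\nu)$ vanishes.

\subsection*{\underline{Unflipped SU(5)}}

For gauge boson exchange in minimal unflipped SU(5), with equal renormalisation factors for its two
operators, the corresponding values are~\cite{EGNNO}
\begin{equation}
 R_\mu=\frac{|V_{ud}V_{us}|^2}{1+(1+|V_{ud}|^2)^2}\simeq0.010~,\qquad
 R_\nu=\frac{2|V_{ud}|^2}{1+(1+|V_{ud}|^2)^2}\simeq0.40~.
 \label{eq:unflipped}
\end{equation}
The same $f$ applies, because the muon mode is induced only by the parity conjugate of the operator
above. We use $|V_{ud}|^2=0.949$ and $|V_{us}|^2=0.0504$.

\section{Alignment with the Lightest Neutrino}
\label{sec:bound}

We introduce the dimensionless quantities
\begin{equation}
 \eta\equiv\frac{m_u^2m_t^2}{m_-m_+M_1M_2}~,\qquad r_\pm\equiv\frac{m_0}{m_\pm}~.
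\end{equation}
Our main result is that every mass matrix of the form \eqref{eq:seesaw} with $\eta\leq1$ satisfies
\begin{equation}
 \boxed{\;\cos^2\chi\;\geq\;\frac{(1-\eta)\,(1-\eta\,m_c^2/m_t^2)}{(1+r_-)(1-r_+)}\;}
 \label{eq:main}
\end{equation}
The derivation uses the standard description of the singular values of a complex symmetric matrix by a
real quadratic form~\cite{GPP}. The result may be viewed as a one-sided, complex symmetric counterpart of
the eigenvector-eigenvalue identity for Hermitian matrices~\cite{DPTZ}.

\subsection{Derivation of the bound}

Consider the symmetric matrix
\begin{equation}
 B\equiv\Omega\,\diag(1,r_-,r_+)\,\Omega^T~,
\end{equation}
which equals $m_0m_\nu^{-1}$ when $m_0\neq0$. We compute the adjugate of $m_\nu$ in two ways, from
Eqs.~\eqref{eq:omega} and \eqref{eq:seesaw}:
\begin{equation}
 \adj m_\nu=(\det\Omega^*)^2\,m_-m_+\,B=(\det D)^2\,D^{-1}(\adj N)\,D^{-1}~.
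\end{equation}
The largest singular value of $\adj N$ is $1/(M_1M_2)$. Writing $\|\cdot\|$ for the operator norm, we
obtain the identity
\begin{equation}
 \|DBD\|=\eta\,m_c^2~,
 \label{eq:norm}
\end{equation}
which also holds for $m_0=0$. Consequently $|\bz^TB\bz|\leq\eta\,m_c^2\,|D^{-1}\bz|^2$ for every
$\bz\in\mathbb{C}^3$.

We now regard $\mathbb{C}^3$ as $\mathbb{R}^6$ and define the real quadratic form
$\cQ(\bz)\equiv|\bz|^2-\re(\bz^TB\bz)$. On the complex plane $S=\{z_1=0\}$, the last inequality gives
\begin{equation}
 \cQ(\bz)\geq(1-\eta)|z_2|^2+\Bigl(1-\eta\frac{m_c^2}{m_t^2}\Bigr)|z_3|^2\equiv\bz^\dagger G\bz~,
 \label{eq:lower}
\end{equation}
where the $2\times2$ matrix $G$ is positive semidefinite for $\eta\leq1$. On the other hand, in the orthonormal
coordinates $(y_0,y_-,y_+)^T=\Omega^T\bz$ the form is diagonal:
\begin{equation}
 \cQ(\bz)=2(\im y_0)^2+\sum_{k=\pm}\bigl[(1-r_k)(\re y_k)^2+(1+r_k)(\im y_k)^2\bigr]~.
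 \label{eq:diag}
\end{equation}
Let $\bn$ be the unit vector with $y=(1,0,0)$, and let $T=\{y_0=0\}$ be the complex plane orthogonal to
it. By Eq.~\eqref{eq:diag}, adding a real multiple of $\bn$ to $\bz$ does not change $\cQ$. We shall
compare the determinants of $\cQ$ on a real two-plane in $S$ and on its projection onto $T$.

Two complex planes in $\mathbb{C}^3$ share a line, so we can pick a unit vector $\bq\in S\cap T$.
We complete it to an orthonormal basis $(\bp,\bq)$ of $S$. The $y_0$ components of the orthonormal vectors
$\bz=(1,0,0)^T$, $\bq$ and $\bp$ have moduli $\cos\chi$, $0$ and therefore $\sin\chi$. With a suitable phase
for $\bp$, we can write
\begin{equation}
 \bp=\sin\chi\,\bn+\cos\chi\,\bp'~,
 \label{eq:p}
\end{equation}
where $(\bp',\bq)$ is an orthonormal basis of $T$.

The phase of $\bq$ is still free. Inside $T\cong\mathbb{R}^4$, the three-dimensional real subspace
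$\mathbb{R}\bp'+\mathbb{C}\bq$ must meet the two-dimensional real subspace on which $y_-$ and $y_+$ are
real. We choose the phase of $\bq$ so that a unit vector in this intersection lies in
$\mathbb{R}\bp'+\mathbb{R}\bq$. According to Eq.~\eqref{eq:diag}, $\cQ\leq1-r_+$ on this vector, while
$0\leq\cQ\leq1+r_-$ on every unit vector in $T$.

Let $\cQ_{[\bp',\bq]}$ be the real symmetric $2\times2$ matrix of $\cQ$ in the basis $(\bp',\bq)$. We have just
shown that its eigenvalues are non-negative, that the smaller is at most $1-r_+$, and that the larger is at most
$1+r_-$. Eq.~\eqref{eq:p} implies $\cQ(s\bp+t\bq)=\cQ(s\cos\chi\,\bp'+t\bq)$ for real $s$ and $t$, so
\begin{equation}
 \det\cQ_{[\bp,\bq]}=\cos^2\chi\,\det\cQ_{[\bp',\bq]}\leq\cos^2\chi\,(1+r_-)(1-r_+)~.
 \label{eq:detup}
\end{equation}
The determinant is monotonic on positive semidefinite matrices, so Eq.~\eqref{eq:lower} gives
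\begin{align}
 \det\cQ_{[\bp,\bq]}&\geq(\bp^\dagger G\bp)(\bq^\dagger G\bq)-(\re\,\bp^\dagger G\bq)^2\nonumber\\
 &\geq(\bp^\dagger G\bp)(\bq^\dagger G\bq)-|\bp^\dagger G\bq|^2
 =\det G=(1-\eta)\Bigl(1-\eta\frac{m_c^2}{m_t^2}\Bigr)~.
 \label{eq:detlow}
\end{align}
Eqs.~\eqref{eq:detup} and \eqref{eq:detlow} together prove Eq.~\eqref{eq:main}.

\subsection{Eliminating the lightest neutrino mass}

The determinant of Eq.~\eqref{eq:seesaw} gives the familiar product rule for the light and heavy masses
(see, e.g., Ref.~\cite{FMMZ}). In our notation it reads
\begin{equation}
 m_0=\frac{\eta\,m_c^2}{M_3}\leq\frac{\eta\,m_c^2}{\Mb}~.
 \label{eq:m0}
\end{equation}
We define
\begin{equation}
 M_*\equiv\frac{m_um_t}{(\Delta_-\Delta_+)^{1/4}}~,\qquad
 \kappa\equiv\frac{m_c^2}{M_*}\biggl(\frac1{\sqrt{\Delta_-}}-\frac1{\sqrt{\Delta_+}}\biggr)~,
 \label{eq:mstar}
\end{equation}
which involve only the quark masses and the measured splittings.

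Suppose that $\Mb\geq M_{\rm min}\geq M_*$, and set $\rho\equiv M_*/M_{\rm min}$. Since
$m_\pm\geq\sqrt{\Delta_\pm}$, we have $\eta\leq\rho^2$. Eq.~\eqref{eq:m0} then gives
$m_0\leq\rho^3m_c^2/M_*$, and so
\begin{equation}
 (1+r_-)(1-r_+)\leq1+r_--r_+=1+\frac{m_0(\Delta_+-\Delta_-)}{m_-m_+(m_-+m_+)}\leq1+\kappa\rho^3~.
\end{equation}
Substituting in Eq.~\eqref{eq:main}, we find that for any value of $m_0$
\begin{equation}
 \chi\leq\chi_{\rm max}~,\qquad
 \cos^2\chi_{\rm max}\equiv\frac{(1-\rho^2)(1-\rho^2m_c^2/m_t^2)}{1+\kappa\rho^3}~.
 \label{eq:chimax}
\end{equation}
The angle $\chi_{\rm max}$ increases from $0$ to $\pi/2$ as $\rho$ goes from $0$ to $1$, and
$\sin\chi_{\rm max}\simeq\rho$ for small $\rho$.

To express this in terms of decay rates, we introduce the real unit vectors
\begin{equation}
 \bx=\bigl(\sqrt{P_e},\sqrt{P_\mu},\sqrt{P_\tau}\bigr)~,\qquad
 \bx_0=\bigl(|U_{e0}|,|U_{\mu0}|,|U_{\tau0}|\bigr)~.
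\end{equation}
The triangle inequality applied to Eq.~\eqref{eq:chi} gives $\bx\cdot\bx_0\geq\cos\chi$, so that
\begin{equation}
 \sqrt{P_e}\,|U_{e0}|+\sqrt{P_\mu}\,|U_{\mu0}|+\sqrt{P_\tau}\,|U_{\tau0}|\;\geq\;\cos\chi_{\rm max}~.
 \label{eq:cap}
\end{equation}
Thus $\bx$ lies in a spherical cap around $\bx_0$. The cap does not depend on the Majorana phases,
on $m_0$, on $M_3$ or on $M_1/M_2$.

\subsection{The exact allowed region for $m_0=0$}
\label{sec:massless}

For $m_0=0$ the matrix $B$ has rank one, and Eq.~\eqref{eq:norm} becomes
\begin{equation}
 m_c^2\,\frac{M_*^2}{\Mb^2}=m_u^2|\Omega_{10}|^2+m_c^2|\Omega_{20}|^2+m_t^2|\Omega_{30}|^2
 \;\geq\;m_u^2\cos^2\chi+m_c^2\sin^2\chi~,
 \label{eq:rankone}
\end{equation}
with equality when $\Omega_{30}=0$. Hence $\Mb\geq M_{\rm min}$ requires $\chi\leq\chi_0$, where
\begin{equation}
 \sin^2\chi_0\equiv\frac{\rho^2-m_u^2/m_c^2}{1-m_u^2/m_c^2}~.
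 \label{eq:chi0}
\end{equation}
Only $\rho\geq m_u/m_c$ need be considered. Indeed $\|DBD\|\geq m_u^2\|B\|=m_u^2$, so for any $m_0$
Eq.~\eqref{eq:norm} implies $\Mb\leq(m_c/m_u)M_*$.

Conversely, take any $P_\alpha$ with $\bx\cdot\bx_0\geq\cos\chi_0$. Choose a unitary $U_l$ whose first
column is $(U_l)_{\alpha1}=\sqrt{P_\alpha}\,e^{-i\arg U_{\alpha0}}$, so that $\cos\chi=\bx\cdot\bx_0$. A
U(2) rotation of its other two columns acts on the last two rows of $\Omega$, and we use it to set
$\Omega_{30}=0$. The matrix
\begin{equation}
 N=D^{-1}\Omega^*\diag\bigl(0,\sqrt{\Delta_-},\sqrt{\Delta_+}\bigr)\,\Omega^\dagger D^{-1}
\end{equation}
then reproduces all the oscillation data, and it has $\Mb\geq M_{\rm min}$ by Eq.~\eqref{eq:rankone}.

For $m_0=0$, therefore, the allowed region is \emph{exactly} the cap $\bx\cdot\bx_0\geq\cos\chi_0$.
When $m_0$ is free, the allowed region contains this cap and is contained in the cap \eqref{eq:cap}.
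At $\rho=1$ we have $\chi_0=\pi/2$, so every set of $P_\alpha$ occurs for some $\Mb\geq M_*$. A lower
limit on $\Mb$ thus restricts the branching fractions only if it exceeds $M_*$, and for any such
limit it bounds $\chi$ away from $\pi/2$. The moduli $P_\alpha$ alone are restricted as soon as
$\cos\chi_{\rm max}$ exceeds the smallest $|U_{\alpha0}|$, and not before $\cos\chi_0$ does so.\footnote{The
threshold $M_*$ is exact for the complex vector $(U_l)_{\alpha1}$. For the moduli, the threshold
is higher by a factor between $1.1$ and $1.5$ for NO and by about $1\%$ for IO, with the inputs of
Section~\ref{sec:results}. The threshold quoted in the abstract is to be understood to this accuracy.}

\subsection{Saturation for $m_0>0$}
\label{sec:massive}

We next show that the dependence of Eq.~\eqref{eq:main} on $r_\pm$ is also sharp. Any seesaw matrix obeys
\begin{equation}
 r_+\leq\eta~,\qquad r_-r_+\leq\eta^3\frac{m_c^4}{m_u^2m_t^2}~.
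 \label{eq:allowed}
\end{equation}
The second condition is the square of Eq.~\eqref{eq:m0}. For the first, note that the three-dimensional
real subspace on which all the $y_k$ are real meets $S\cong\mathbb{R}^4$ in $\mathbb{R}^6$. A unit vector
in the intersection satisfies $r_+\leq\bz^TB\bz\leq\eta$.

Now take any light spectrum with $m_0>0$, and any $\xi\leq1$ that satisfies Eq.~\eqref{eq:allowed} in place of
$\eta$. Define the real matrix
\begin{equation}
 B=\begin{pmatrix}a&b&c\\ b&\xi&0\\ c&0&0\end{pmatrix},\qquad
 \begin{aligned}
 a&=1-r_-+r_+-\xi~,\qquad c^2=r_-r_+/\xi~,\\
 b^2&=(1-\xi)(\xi+r_-)(\xi-r_+)/\xi~.
 \end{aligned}
\end{equation}
Its characteristic polynomial is
\begin{equation}
 t(t-a)(t-\xi)-b^2t-c^2(t-\xi)=(t-1)(t+r_-)(t-r_+)~,
\end{equation}
since the two monic cubics have the same $t^2$ coefficient and agree at $t=0$ and $t=\xi$. The matrix
$m_\nu=m_0B^{-1}$ therefore has the required masses, and it corresponds to $N=m_0(DBD)^{-1}$. The residue of
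$[(t-B)^{-1}]_{11}$ at $t=1$ is
\begin{equation}
 \cos^2\chi=\frac{1-\xi}{(1+r_-)(1-r_+)}~.
\end{equation}
If the entries containing $a$ and $b$ are dropped from $DBD$, its norm is
$\max(\xi m_c^2,|c|m_um_t)$, which equals $\xi m_c^2$ by the second condition in
Eq.~\eqref{eq:allowed}. Restoring these entries and using Eq.~\eqref{eq:norm}, we find
\begin{equation}
 \xi\leq\eta\leq\xi+|b|\frac{m_u}{m_c}+|a|\frac{m_u^2}{m_c^2}~,\qquad |a|,|b|\leq\|B\|=1~.
\end{equation}
Hence Eq.~\eqref{eq:main} is attained throughout the range \eqref{eq:allowed}, apart from this shift in
$\eta$ of at most about $m_u/m_c\sim2.5\times10^{-3}$ and the factor $1-\eta\,m_c^2/m_t^2$, which differs from
unity by less than $2\times10^{-5}$.

\section{Allowed Ranges of the Ratios of Decay Rates}
\label{sec:results}

We evaluate the formulae above with the reference seesaw-scale masses $m_u=1$~MeV, $m_c=400$~MeV and
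$m_t=100$~GeV used in Ref.~\cite{AFS}. For other choices, the mass scales quoted below scale as
$m_um_t$, with a further mild dependence on $m_c^2/(m_um_t)$ through $\kappa$. For the oscillation parameters we
take the NuFit~7.0 best fit labelled ``with ATM-IC23''~\cite{NuFit}. The inputs and derived quantities are
listed in Table~\ref{tab:input}, and the resulting ranges in Table~\ref{tab:ranges}.

\begin{table}[ht]
\begin{center}
\caption{\it Oscillation parameters from Ref.~\cite{NuFit}, and quantities derived from them.}
\label{tab:input}
\begin{tabular}{lcc}
\hline\hline
 & NO & IO\\
\hline
$\sin^2\theta_{12},\ \sin^2\theta_{23},\ \sin^2\theta_{13}$ & 0.3039, 0.480, 0.02240 & 0.3034, 0.553, 0.02245\\
$\delta$ & $207^\circ$ & $287^\circ$\\
$\Delta_-,\ \Delta_+$ [$10^{-3}$ eV$^2$] & 0.07451, 2.514 & 2.452, 2.526\\
\hline
$|U_{e0}|,\ |U_{\mu0}|,\ |U_{\tau0}|$ & 0.8249, 0.3228, 0.4640 & 0.1498, 0.7352, 0.6610\\
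$M_*$ [GeV] & $4.81\times10^9$ & $2.00\times10^9$\\
$\kappa$ & 3.19 & 0.024\\
Largest possible $\Mb$ [GeV] & $1.9\times10^{12}$ & $8.0\times10^{11}$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\begin{table}[ht]
\begin{center}
\caption{\it Ranges that contain the ratios for every seesaw matrix with $\Mb\geq M_{\rm min}$, at the
best-fit oscillation parameters. Endpoints are rounded outwards.}
\label{tab:ranges}
\begin{tabular}{llccc}
\hline\hline
Model & $M_{\rm min}$ [GeV] & $\sin\chi_{\rm max}$ & $R_\mu$ & $R_\nu$\\
\hline
Flipped, NO & ($\chi=0$) & --- & 0.153 & 3.10\\
 & $5\times10^{11}$ & 0.0098 & 0.143--0.164 & 3.05--3.14\\
 & $10^{11}$ & 0.052 & 0.105--0.212 & 2.89--3.34\\
 & $3\times10^{10}$ & 0.196 & 0.022--0.46 & 2.49--4.33\\
\hline
Flipped, IO & ($\chi=0$) & --- & 24.1 & 93.9\\
 & $5\times10^{11}$ & 0.0040 & 22.8--25.5 & 89--100\\
 & $10^{11}$ & 0.020 & 18.6--32.3 & 73--125\\
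 & $3\times10^{10}$ & 0.067 & 11.2--80 & 45--304\\
\hline
Unflipped & & & 0.010 & 0.40\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\subsection{$\Gamma(p\to\pi^0\mu^+)/\Gamma(p\to\pi^0e^+)$}

For a given $R_\mu$, the vector $\bx$ lies in the plane with unit normal
$(\sqrt{R_\mu},-1,0)/\sqrt{1+R_\mu}$. The angle between $\bx_0$ and this plane cannot exceed $\chi$, so
\begin{equation}
 \frac{\bigl|\sqrt{R_\mu}\,|U_{e0}|-|U_{\mu0}|\bigr|}{\sqrt{1+R_\mu}}\leq\sin\chi\leq\sin\chi_{\rm max}~.
 \label{eq:rmu}
\end{equation}
For $\sin^2\chi_{\rm max}<1-|U_{\tau0}|^2$, this gives
\begin{equation}
 \tan^2\omega_-\leq R_\mu\leq\tan^2\omega_+~,\qquad
 \omega_\pm=\arctan\frac{|U_{\mu0}|}{|U_{e0}|}\pm\arcsin\frac{\sin\chi_{\rm max}}{\sqrt{1-|U_{\tau0}|^2}}~,
 \label{eq:rmurange}
\end{equation}
where $\omega_\pm$ are cut off at $0$ and $\pi/2$. By Section~\ref{sec:massless}, every value in the
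interval obtained by replacing $\chi_{\rm max}$ with $\chi_0$ actually occurs. For NO and
$M_{\rm min}=10^{11}$~GeV that interval is $0.109$--$0.207$, compared with the bound $0.105$--$0.212$.
The $\chi=0$ values in Table~\ref{tab:ranges} differ from those of Ref.~\cite{EGNNO} mainly because of the
newer oscillation parameters and the factor $f$.

The flipped prediction for NO can come down to the unflipped value $0.010$ only if
$\sin\chi\geq0.239$, by Eq.~\eqref{eq:rmu}. Eq.~\eqref{eq:chimax} excludes this for
$\Mb\geq2.6\times10^{10}$~GeV, whereas Eq.~\eqref{eq:chi0} shows that it does happen for
$\Mb\simeq2.0\times10^{10}$~GeV. This threshold changes little with the mixing parameters: the $3\sigma$
limits $|U_{\mu1}|\geq0.259$ and $|U_{e1}|\leq0.835$~\cite{NuFit} raise the sufficient value only to
$3.4\times10^{10}$~GeV.

The two orderings remain distinguishable at lower masses. For $M_{\rm min}=1.1\times10^{10}$~GeV,
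Eq.~\eqref{eq:rmurange} gives $\omega_+=1.119$ for NO and $\omega_-=1.124$ for IO, so the two ranges are
disjoint for this and all larger $M_{\rm min}$.

For NO with large $\Mb$, the present oscillation data cause more uncertainty than the seesaw parameters.
At $\chi=0$ and the best-fit mixing angles, $R_\mu=0.243+0.101\cos\delta$. By comparison, varying the
entire heavy sector with $\Mb\geq5\times10^{11}$~GeV moves the best-fit value by only about $\pm0.01$.

\subsection{$\Gamma(p\to\pi^+\bar\nu)/\Gamma(p\to\pi^0e^+)$}

Let $\gamma\equiv\arccos|U_{e0}|$. The triangle inequality on the sphere gives
$|\arccos\sqrt{P_e}-\gamma|\leq\chi_{\rm max}$, and hence
\begin{equation}
 \frac{2}{|V_{ud}|^2\cos^2(\gamma-\chi_{\rm max})}\leq R_\nu\leq
 \frac{2}{|V_{ud}|^2\cos^2(\gamma+\chi_{\rm max})}~,
\end{equation}
with the angles again cut off at $0$ and $\pi/2$. Unitarity alone gives only
$R_\nu\geq2/|V_{ud}|^2$, with no upper limit~\cite{HHNT}. As Table~\ref{tab:ranges} shows, for NO and
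$\Mb\geq10^{11}$~GeV this ratio stays within $8\%$ of its aligned value.

\subsection{$\Gamma(p\to\pi^0e^+)+\Gamma(p\to\pi^0\mu^+)$}

For a free $U_l$, both charged-lepton modes can be switched off by taking $P_\tau=1$~\cite{HHNT}. This would
leave the neutrino modes, to which experiments are much less sensitive. The same triangle
inequality, applied to the $\tau$ axis, gives
\begin{equation}
 P_e+P_\mu\geq\cos^2\bigl(\arcsin|U_{\tau0}|+\chi_{\rm max}\bigr)
\end{equation}
whenever the argument is below $\pi/2$. For $\Mb\geq3\times10^{10}$~GeV the sum is at least $0.60$ for
NO and $0.49$ for IO. In this range no choice of flavour parameters suppresses the combined charged-lepton rate by
much more than a factor of two.

\section{Discussion and Prospects}
\label{sec:discussion}

We have shown that the flavour pattern of nucleon decay in flipped SU(5) is governed by the product of
the two lightest right-handed neutrino masses. The alignment found numerically in Ref.~\cite{EGNNO}
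holds, with the error bound \eqref{eq:chimax}, for every complex singlet mass matrix in which this
product is large enough. The constructions of Sections~\ref{sec:massless} and \ref{sec:massive} show that the
bound on the angle cannot be appreciably improved without further assumptions. Supersymmetry and the no-scale structure
play no part in the derivation, so it also applies to the models of Refs.~\cite{AKM,FMMZ}.

The bound can also be read in the other direction. A measurement of $R_\mu$ gives a lower limit
$\chi_{\rm obs}$ on $\chi$ through Eq.~\eqref{eq:rmu}. If $R_\nu$ is measured as well, the limit improves to
$\chi_{\rm obs}=\arccos(\bx\cdot\bx_0)$. Since $\chi_{\rm max}$ increases with $\rho$, it follows that
\begin{equation}
 M_1\leq\sqrt{M_1M_2}\leq\frac{M_*}{\rho_{\rm obs}}~,\qquad{\rm where}\quad
 \chi_{\rm max}(\rho_{\rm obs})=\chi_{\rm obs}~.
\end{equation}
For example, with NO at the best fit, $R_\mu=0.3$ would imply $\sqrt{M_1M_2}\leq4.9\times10^{10}$~GeV,
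and $R_\mu=1$ would imply $\sqrt{M_1M_2}\leq1.8\times10^{10}$~GeV. These limits are respectively about 40
and 100 times stronger than the one in Table~\ref{tab:input} that follows from neutrino masses alone, and they would
directly constrain scenarios for leptogenesis. A result consistent with $\chi=0$, on the other hand, would not imply
a lower limit on $\Mb$.

Our inequalities are exact consequences of Eq.~\eqref{eq:seesaw}. Their application to data shares the
approximations of Ref.~\cite{EGNNO}: gauge boson exchange dominates, non-renormalisable corrections to the
Yukawa couplings are negligible, and so is flavour-dependent running. Flavour-independent running
only rescales $M_*$. We expect the tau Yukawa coupling to shift $\chi$ by an amount of order
$y_\tau^2\ln(M_X/m_Z)/(16\pi^2)\sim2\times10^{-5}(1+\tan^2\beta)$ in the supersymmetric case. This is an
order-of-magnitude estimate and is not included in Table~\ref{tab:ranges}. It would have to be computed before the
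narrowest ranges there are used at large $\tan\beta$.

If Hyper-Kamiokande observes both $p\to\pi^0e^+$ and $p\to\pi^0\mu^+$, improved measurements of
$\theta_{23}$ and $\delta$ will make their ratio a quantitative test of the seesaw scale in flipped SU(5).

\begin{thebibliography}{99}

\bibitem{SK}
A.~Takenaka {\it et al.} [Super-Kamiokande], Phys.\ Rev.\ D {\bf 102} (2020) 112011 [arXiv:2010.16098].

\bibitem{HK}
K.~Abe {\it et al.} [Hyper-Kamiokande], arXiv:1805.04163.

\bibitem{flipped}
S.~M.~Barr, Phys.\ Lett.\ B {\bf 112} (1982) 219;
J.~P.~Derendinger, J.~E.~Kim and D.~V.~Nanopoulos, Phys.\ Lett.\ B {\bf 139} (1984) 170;
I.~Antoniadis, J.~Ellis, J.~S.~Hagelin and D.~V.~Nanopoulos, Phys.\ Lett.\ B {\bf 194} (1987) 231.

\bibitem{ELNO}
J.~Ellis, J.~L.~Lopez, D.~V.~Nanopoulos and K.~A.~Olive, Phys.\ Lett.\ B {\bf 308} (1993) 70
[hep-ph/9303307].

\bibitem{DFP}
I.~Dor\v{s}ner and P.~Fileviez P\'erez, Phys.\ Lett.\ B {\bf 605} (2005) 391 [hep-ph/0409095].

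\bibitem{EGNNO}
J.~Ellis, M.~A.~G.~Garcia, N.~Nagata, D.~V.~Nanopoulos and K.~A.~Olive, JHEP {\bf 05} (2020) 021
[arXiv:2003.03285].

\bibitem{KLZ}
S.~F.~King, G.~K.~Leontaris and Y.-L.~Zhou, JHEP {\bf 03} (2024) 006 [arXiv:2311.11857].

\bibitem{HHNT}
K.~Hamaguchi, S.~Hor, N.~Nagata and H.~Takahashi, arXiv:2407.11892.

\bibitem{AKM}
C.~Arbel\'aez, H.~Kole\v{s}ov\'a and M.~Malinsk\'y, arXiv:1309.6743.

\bibitem{FMMZ}
R.~Fonseca, M.~Malinsk\'y, V.~Mi\v{r}\'atsk\'y and M.~Zdr\'ahal, arXiv:2312.08357;
see also arXiv:2506.23113.

\bibitem{hier}
E.~Kh.~Akhmedov, G.~C.~Branco and M.~N.~Rebelo, hep-ph/9911364;
J.~A.~Casas, A.~Ibarra and F.~Jim\'enez-Alburquerque, hep-ph/0612289.

\bibitem{AFS}
E.~Kh.~Akhmedov, M.~Frigerio and A.~Yu.~Smirnov, JHEP {\bf 09} (2003) 021 [hep-ph/0305322].

\bibitem{Yoo}
J.-S.~Yoo, Y.~Aoki, P.~Boyle, T.~Izubuchi, A.~Soni and S.~Syritsyn, Phys.\ Rev.\ D {\bf 105} (2022) 074501
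[arXiv:2111.01608].

\bibitem{AISS}
Y.~Aoki, T.~Izubuchi, E.~Shintani and A.~Soni, Phys.\ Rev.\ D {\bf 96} (2017) 014506 [arXiv:1705.01338].

\bibitem{GPP}
S.~R.~Garcia, E.~Prodan and M.~Putinar, arXiv:1404.1304.

\bibitem{DPTZ}
P.~B.~Denton, S.~J.~Parke, T.~Tao and X.~Zhang, arXiv:1908.03795.

\bibitem{NuFit}
I.~Esteban, M.~C.~Gonzalez-Garcia, M.~Maltoni, I.~Martinez-Soler, J.~P.~Pinheiro and T.~Schwetz,
arXiv:2612.27390.

\end{thebibliography}

\end{document}
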